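\documentclass[11pt]{amsproc}
\usepackage[british]{babel}
\usepackage{a4wide,setspace,amssymb,amsmath,amsthm,enumitem,mathrsfs}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=red,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Min}{Min}

\begin{document}
\onehalfspacing
\setlist{noitemsep}

\title{On dense amenable subgroups of topological groups}
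\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an elementary amenable group on two generators which is dense in $\Aut(\Q,{<})$. This solves a problem of Schneider and Thom, who expected it to be equivalent to the amenability problem for Thompson's group $F$. We then prove ordered counterparts of the classical extension theorems for partial automorphisms, with elementary amenable groups in place of finite ones. It follows that the extremely amenable groups attached to the Ramsey theorems for relational structures, metric spaces, Boolean algebras, vector spaces and partial orders all have dense elementary amenable subgroups. The same holds for the unitary group of $\ell^{2}\N$, but not for the Fredholm unitary group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simplest reason for a topological group to be amenable is that it has a dense subgroup which is amenable as a discrete group. For automorphism groups of countable structures, such subgroups usually come from extension theorems. Hrushovski~\cite{Hru92} proved that every finite graph is contained in a finite graph in which all of its partial automorphisms extend to automorphisms. This result and its generalisations~\cite{HL00,HO03,Sol05,HKN22} lead to dense locally finite subgroups in the automorphism groups of many homogeneous structures~\cite{BM05,SS20}.

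A second source of amenability is Ramsey theory. Pestov~\cite{Pes98} deduced from Ramsey's theorem that $\Aut(\Q,{<})$ is extremely amenable, and Kechris, Pestov and Todorcevic~\cite{KPT05} attached an extremely amenable group to every Ramsey class of ordered structures. These groups preserve a linear order. They therefore have no non-trivial finite or compact subgroups, and no theorem of Hrushovski's type can hold for them. At the end of their paper on F\o lner sets, Schneider and Thom~\cite[Section~6]{ST18} ask whether $\Aut(\Q,{<})$ nevertheless has a countable dense amenable subgroup. Thompson's group $F$ is dense in $\Aut(\Q,{<})$, and they considered it likely that the question is equivalent to the amenability of $F$. As $F$ has recently been shown to be non-amenable~\cite{Ope26} (see also~\cite{KL26}), this pointed to a negative answer.

We show that the answer is positive. In fact, $\Aut(\Q,{<})$ has a dense subgroup which is \emph{elementary} amenable and generated by two explicit elements. We then show that the phenomenon extends across structural Ramsey theory. Dense elementary amenable subgroups exist in the groups attached to the theorems of Ne\v{s}et\v{r}il and R\"odl~\cite{NR77}, of Graham and Rothschild~\cite{GR71}, and of Graham, Leeb and Rothschild~\cite{GLR72}, and to the Ramsey theorems for metric spaces~\cite{Nes07} and partial orders. So the amenability of all these groups is already explained by von Neumann's observation that amenability passes from abelian groups to extensions and directed unions.

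The constructions draw on several earlier ideas. For linear orders we iterate the wreath powers of Hall~\cite{Hal62}, acting on lexicographically ordered sums as in the work of Plante~\cite{Pla83}. Each iteration gains one degree of transitivity, in a way reminiscent of the stepping-up lemma of~\cite{EHR65}. For relational structures and metric spaces we use a torsion-free, orderable version of the valuation constructions in~\cite{HO03,HKN22}. For Boolean algebras we turn the main step in Shelah's proof of the Hales--Jewett theorem~\cite{She88} into an action of a locally solvable group.

Schneider and Thom raise the same question for two unitary groups. For $U(\ell^{2}\N)$ with the strong operator topology, a short argument produces a dense locally finite subgroup. For the Fredholm unitary group our answer is only partial: we exclude dense elementary amenable subgroups, but not amenable ones in general.

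The paper is arranged as follows. Section~\ref{section:structures} contains preliminaries and the statement of the main result (Theorem~\ref{theorem:main}). In Section~\ref{section:orders} we construct the two-generator subgroup of $\Aut(\Q,{<})$ (Theorem~\ref{theorem:rationals}). Section~\ref{section:relational} treats relational structures and metric spaces (Theorem~\ref{theorem:relational}), and Section~\ref{section:boolean} treats Boolean algebras (Theorem~\ref{theorem:boolean}), vector spaces and partial orders. The unitary groups are the subject of Section~\ref{section:unitary} (Theorem~\ref{theorem:unitary}).

\section{Homogeneous structures and homogenising extensions}\label{section:structures}

In this section we fix our terminology and reduce the search for dense subgroups to an extension problem. Background may be found in~\cite{KPT05}.

All structures are countable and have a countable language, and their finitely generated substructures are finite. A \emph{partial automorphism} of a structure $X$ is an isomorphism between two finite substructures of $X$. We call $X$ \emph{homogeneous} if every partial automorphism extends to an automorphism. The \emph{age} of $X$ is the class of finite structures embeddable in $X$. By Fra\"{\i}ss\'e's theorem, a homogeneous structure is determined up to isomorphism by its age $\mathscr{K}$. In this case $\mathscr{K}$ is called a \emph{Fra\"{\i}ss\'e class}, and the structure its \emph{limit}. We give $\Aut(X)$ the topology of point-wise convergence. If $X$ is homogeneous, then a subgroup of $\Aut(X)$ is dense precisely when it contains an extension of every partial automorphism.

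A relational structure is \emph{irreducible} if any two distinct points occur together in some tuple of some relation. A relational Fra\"{\i}ss\'e class $\mathscr{K}$ has \emph{free amalgamation} if it contains every finite structure all of whose irreducible substructures are in $\mathscr{K}$. Examples are the classes of graphs, of $K_{n}$-free graphs and of $k$-uniform hypergraphs. We write $\mathscr{K}^{<}$ for the class of all expansions of members of $\mathscr{K}$ by a linear order.

For a set $X$ and an abelian group $P$, let $P^{(X)}$ be the group of finitely supported functions $X\to P$. Let $\delta_{x}$ be the indicator function of $x\in X$. If $X$ and $P$ are linearly ordered, then $P^{(X)}$ carries the \emph{antilexicographic order}
\begin{displaymath}
f<f' \ :\Longleftrightarrow\ f\ne f' \text{ and } f(x)<f'(x) \text{ for } x=\max\spt(f-f').
\end{displaymath}
An order on a finite Boolean algebra is \emph{natural} if it is antilexicographic with respect to some order of the atoms. Fix a finite field $\F$ and an order on it with least element $0$. An order on a finite vector space over $\F$ is \emph{natural} if it is antilexicographic with respect to some ordered basis. In both cases, natural orders restrict to natural orders on substructures.

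\begin{thm}\label{theorem:main}
Let $M$ be the limit of one of the following Fra\"{\i}ss\'e classes:
\begin{enumerate}
\item[$(1)$] finite linear orders,
\item[$(2)$] $\mathscr{K}^{<}$, where $\mathscr{K}$ is any relational Fra\"{\i}ss\'e class with free amalgamation,
\item[$(3)$] finite linearly ordered metric spaces with rational distances,
\item[$(4)$] finite naturally ordered Boolean algebras,
\item[$(5)$] finite naturally ordered vector spaces over $\F$,
\item[$(6)$] finite partial orders equipped with a linear extension.
\end{enumerate}
Then $\Aut(M)$ has a countable dense elementary amenable subgroup.
\end{thm}

Recall that the \emph{elementary amenable} groups form the smallest class which contains all finite and all abelian groups and is closed under extensions and directed unions. This class is also closed under subgroups and quotients~\cite{Cho80}.

\begin{definition}
Let $\mathscr{K}$ be a Fra\"{\i}ss\'e class. A \emph{$\mathscr{K}$-pair} $(X,\Gamma)$ consists of a non-empty structure $X$ with age contained in $\mathscr{K}$ and a countable elementary amenable group $\Gamma$ acting on $X$ by automorphisms. A $\mathscr{K}$-pair $(X',\Gamma')$ is an \emph{extension} of $(X,\Gamma)$ if $X$ is a substructure of $X'$, $\Gamma\leq\Gamma'$, and the inclusion $X\to X'$ is $\Gamma$-equivariant. The extension is \emph{homogenising} if every partial automorphism of $X$ is induced by an element of $\Gamma'$.
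\end{definition}

\begin{lem}\label{lemma:tower}
Let $M$ be the limit of $\mathscr{K}$. Let $(X_{n},\Gamma_{n})_{n\in\N}$ be a sequence of $\mathscr{K}$-pairs, each a homogenising extension of the previous one, such that every member of $\mathscr{K}$ embeds in some $X_{n}$. Then $\Aut(M)$ has a countable dense elementary amenable subgroup.
\end{lem}

\begin{proof}
The countable elementary amenable group $\bigcup_{n}\Gamma_{n}$ acts on $\bigcup_{n}X_{n}$ and induces all of its partial automorphisms. So $\bigcup_{n}X_{n}$ is homogeneous with age $\mathscr{K}$, hence isomorphic to $M$, and the image of the group is dense.
\end{proof}

We will recognise elementary amenable groups by the following observation.

\begin{lem}\label{lemma:triangular}
Let $\mathscr{C}$ be a class of groups closed under quotients, extensions and directed unions. Suppose that $W$ is generated by subgroups $L_{x}\in\mathscr{C}$, indexed by a non-empty linear order, such that $L_{y}$ normalises $L_{x}$ whenever $x<y$. Then $W\in\mathscr{C}$.
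\end{lem}

\begin{proof}
For $x_{1}<\dots<x_{k}$, the product $L_{x_{1}}\cdots L_{x_{k}}$ is a group in which $L_{x_{1}}\cdots L_{x_{k-1}}$ is normal, and the factor group is a quotient of $L_{x_{k}}$. By induction these products belong to $\mathscr{C}$. Their directed union is $W$.
\end{proof}

\section{Wreath powers and the rational order}\label{section:orders}

Our first goal is the following strengthening of case~(1) of Theorem~\ref{theorem:main}.

\begin{thm}\label{theorem:rationals}
The group $\Aut(\Q,{<})$ has a dense elementary amenable subgroup generated by two elements.
\end{thm}

Identifying $\Q$ with $\Q\cap(0,1)$ gives a continuous embedding of $\Aut(\Q,{<})$ into $\Homeo_{+}[0,1]$ with uniformly dense image. Hence we also obtain the following.

\begin{cor}\label{corollary:homeo}
The group $\Homeo_{+}[0,1]$ has a dense elementary amenable subgroup generated by two elements.
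\end{cor}

\begin{remark}
Akhmedov~\cite{Akh13} observed that a dense subgroup of $\Homeo_{+}[0,1]$ cannot be solvable. The same preprint asserts that it cannot be elementary amenable either. Corollary~\ref{corollary:homeo} contradicts this stronger assertion.
\end{remark}

We begin by recalling Hall's wreath powers~\cite{Hal62}. Let $P$ be $\Z$ or $\Q$, and let $H$ be a subgroup of $\Aut(P,{<})$ containing the translation $s\colon a\mapsto a+1$. Let $X$ be a non-empty countable linear order. For $x\in X$ put $X_{>x}\defeq\{y\in X\mid y>x\}$. Given $\phi\in P^{(X_{>x})}$ and $h\in H$, define a permutation $t(x,\phi,h)$ of $P^{(X)}$ as follows. If $f\vert_{X_{>x}}=\phi$, it replaces the coordinate $f(x)$ by $h(f(x))$. All other functions $f$ are fixed. This permutation is supported on the convex set $\{f\mid f\vert_{X_{>x}}=\phi\}$ and is increasing there, so it preserves the antilexicographic order. Put
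\begin{displaymath}
L_{x}\defeq\langle t(x,\phi,h)\mid\phi\in P^{(X_{>x})},\,h\in H\rangle,\qquad W_{H}(X)\defeq\langle L_{x}\mid x\in X\rangle,\qquad t_{x}\defeq t(x,0,s).
\end{displaymath}
The group $L_{x}$ is a direct sum of copies of $H$, indexed by $P^{(X_{>x})}$. If $x<y$, then every $u\in L_{y}$ induces a permutation of $P^{(X_{>x})}$, and $u\,t(x,\phi,h)\,u^{-1}=t(x,u\phi,h)$. So $L_{y}$ normalises $L_{x}$. By Lemma~\ref{lemma:triangular}, the countable group $W(X)\defeq W_{\langle s\rangle}(X)$ is elementary amenable.

Every $g\in\Aut(X)$ induces an order automorphism $g_{\ast}\colon f\mapsto f\circ g^{-1}$ of $P^{(X)}$. It normalises $W_{H}(X)$, and
\begin{displaymath}
g_{\ast}\delta_{x}=\delta_{gx},\qquad g_{\ast}t_{x}g_{\ast}^{-1}=t_{gx}\qquad(x\in X).
\end{displaymath}
Thus $x\mapsto\delta_{x}$ is an equivariant order embedding of $X$ into $P^{(X)}$. The next lemma says that this embedding gains one degree of transitivity.

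\begin{lem}\label{lemma:step}
Let $x_{0}<\dots<x_{n}$ and $y_{0}<\dots<y_{n}$ be points of $X$. Suppose that $g\in\Aut(X)$ satisfies $gx_{r}=y_{r}$ for $1\leq r\leq n$. Then $t_{y_{0}}t_{gx_{0}}^{-1}g_{\ast}$ maps $\delta_{x_{r}}$ to $\delta_{y_{r}}$ for $0\leq r\leq n$.
\end{lem}

\begin{proof}
The element $t_{x}$ maps $0$ to $\delta_{x}$, which settles the case $r=0$. It also fixes $\delta_{y}$ for all $y>x$. This settles the case $r\geq1$, where both $gx_{0}$ and $y_{0}$ are smaller than $y_{r}$.
\end{proof}

To get by with two generators, we apply the lemma to an order which is isomorphic to its own antilexicographic power.

\begin{proof}[Proof of Theorem~\ref{theorem:rationals}]
Take $P=\Z$. Put $E_{0}\defeq\emptyset$ and $E_{n+1}\defeq\Z^{(E_{n})}$. Starting from $E_{0}\subseteq E_{1}=\{0\}$, extension of functions by zero gives order embeddings $E_{n}\subseteq E_{n+1}$. Their union $E$ is a countable linear order with
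\begin{displaymath}
\Z^{(E)}=\bigcup\nolimits_{n}\Z^{(E_{n})}=E .
\end{displaymath}
One may think of $E$ as the set of iterated Cantor normal forms with integer coefficients, with $\delta_{x}=\omega^{x}$. We now have an order embedding $e\colon E\to E$, $x\mapsto\delta_{x}$, and an endomorphism $D\colon g\mapsto g_{\ast}$ of $\Aut(E)$, related by $D(g)\circ e=e\circ g$. The subgroup $W\defeq W(E)$ of $\Aut(E)$ is normalised by $D(\Aut(E))$.

Let $\tilde{E}$ be the direct limit of $E\xrightarrow{e}E\xrightarrow{e}\cdots$. We write its points as $[x,n]$ with $x\in E$ and $n\in\N$, where $[x,n]=[e(x),n+1]$. Define $\theta\in\Aut(\tilde{E})$ and a homomorphism $\rho\colon\Aut(E)\to\Aut(\tilde{E})$ by
\begin{displaymath}
\theta[x,n]\defeq[e(x),n],\qquad\rho(g)[x,n]\defeq[D^{n}(g)x,n].
\end{displaymath}
Both are well defined, $\theta^{-1}[x,n]=[x,n+1]$, and $\theta\rho(g)\theta^{-1}=\rho(D(g))$. Our group is
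\begin{displaymath}
\Gamma\defeq\langle\theta,\rho(t_{0})\rangle .
\end{displaymath}

\textit{Claim 1.} $\Gamma$ is elementary amenable.

\textit{Proof of Claim 1.} For $k\in\Z$ let $W_{k}\defeq\theta^{k}\rho(W)\theta^{-k}$. If $k>0$, then $W_{k}=\rho(D^{k}(W))$ normalises $W_{0}$. Hence $W_{k}$ normalises $W_{j}$ whenever $j<k$, and $N\defeq\langle W_{k}\mid k\in\Z\rangle$ is elementary amenable by Lemma~\ref{lemma:triangular}. Since $\theta$ normalises $N$, the group $\langle N,\theta\rangle$ is elementary amenable too. It contains $\Gamma$. $\qed$

Put $A\defeq\rho^{-1}(\Gamma)$. Then $t_{0}\in A$ and $D(A)\subseteq A$.

\textit{Claim 2.} $t_{x}\in A$ for all $x\in E$.

\textit{Proof of Claim 2.} If $x=g(0)$ with $g\in A$, then $t_{x}=D(g)t_{0}D(g)^{-1}\in A$. So it suffices to show that each $E_{n}$ lies in the $A$-orbit of $0$. This is vacuous for $n=0$. Assume it for $n$, and let $f=\sum_{r=1}^{k}m_{r}\delta_{x_{r}}\in E_{n+1}$, where $x_{1}<\dots<x_{k}$ are in $E_{n}$. Then all $t_{x_{r}}$ belong to $A$, and $f=t_{x_{k}}^{m_{k}}\cdots t_{x_{1}}^{m_{1}}(0)$. $\qed$

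\textit{Claim 3.} For any two increasing $n$-tuples $(x_{r})$ and $(y_{r})$ in $E$, some $g\in A$ maps $e^{n}(x_{r})$ to $e^{n}(y_{r})$ for all $r$.

\textit{Proof of Claim 3.} The case $n=0$ is trivial. Assume the claim for $n$, and let $x_{0}<\dots<x_{n}$ and $y_{0}<\dots<y_{n}$. Put $x_{r}'\defeq e^{n}(x_{r})$ and $y_{r}'\defeq e^{n}(y_{r})$, and choose $g\in A$ with $gx_{r}'=y_{r}'$ for $r\geq1$. The element $t_{y_{0}'}t_{gx_{0}'}^{-1}D(g)$ lies in $A$ by Claim~2. By Lemma~\ref{lemma:step}, it maps $e(x_{r}')$ to $e(y_{r}')$ for all $r\geq0$. $\qed$

Any finite subset of $\tilde{E}$ is moved into $\{[x,0]\mid x\in E\}$ by a power of $\theta$, and $\theta^{n}[x,0]=[e^{n}(x),0]$. So Claim~3 shows that $\Gamma$ is transitive on increasing $n$-tuples of $\tilde{E}$ for every $n$. In particular, the countably infinite order $\tilde{E}$ is homogeneous and thus isomorphic to $(\Q,{<})$, and $\Gamma$ is dense in $\Aut(\tilde{E})$.
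\end{proof}

The next two sections need a version of this construction which starts from a given action. From now on we take $P=\Q$. Let a group $G$ act by automorphisms on a non-empty countable linear order $X$. Put
\begin{displaymath}
X_{0}\defeq X,\qquad G_{0}\defeq G,\qquad X_{n+1}\defeq\Q^{(X_{n})},\qquad G_{n+1}\defeq W_{H}(X_{n})\rtimes G_{n},
\end{displaymath}
and regard $X_{n}$ as a subset of $X_{n+1}$ via $x\mapsto\delta_{x}$. The group $G^{+}_{H}\defeq\bigcup_{n}G_{n}$ acts on $X^{+}\defeq\bigcup_{n}X_{n}$. This is a countable linear order without a largest element, and it depends on neither $G$ nor $H$. For $H=\langle s\rangle$ we write $G^{+}$. If $G$ is countable and elementary amenable, then so is $G^{+}$.

\begin{prop}\label{proposition:orders}
In the above situation, the following hold.
\begin{enumerate}
\item[$(1)$] Every partial automorphism of $X$ is induced by an element of $G^{+}$.
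\item[$(2)$] The coset space $G^{+}/G$ admits a $G^{+}$-invariant linear order.
\item[$(3)$] If a subset $S\subseteq X$ has countably many $G$-translates, then it has countably many $G^{+}_{H}$-translates.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{lemma:step} and induction, any increasing $n$-tuple of $X$ is mapped to any other by an element of $G_{n}$.

(2) We first order $W(X)$. Each $w\ne1$ is a product $l_{1}\cdots l_{k}$ with $l_{r}\in L_{x_{r}}$, $x_{1}<\dots<x_{k}$ and $l_{k}\ne1$. The factor $l_{k}$ is determined by $w$, because $x_{k}$ is the largest coordinate altered by $w$, and $w$ acts like $l_{k}$ on the coordinates from $x_{k}$ upwards. The group $L_{x_{k}}$ is a direct sum of copies of $\Z$ over a linearly ordered index set, so it carries the antilexicographic order. Call $w$ positive if $l_{k}$ is positive. Products of positive elements are positive, and exactly one of $w$ and $w^{-1}$ is positive. This defines a left-invariant order on $W(X)$ which is preserved by $\Aut(X)$. The same applies to every $W(X_{n})$.

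Now $G_{n+1}/G$ is the set $W(X_{n})\times G_{n}/G$ with the action $(w',g)(w,i)=(w'g_{\ast}wg_{\ast}^{-1},gi)$. An invariant order on $G_{n}/G$ therefore extends lexicographically to an invariant order on $G_{n+1}/G$. We take the union of these orders.

(3) Since $G_{n+1}=W_{H}(X_{n})G_{n}$, it suffices to show that the elements of $W_{H}(X_{n})$ have only countably many restrictions to $X_{n}$. Write $w\in W_{H}(X_{n})$ as a product of elements $t(x,\phi,h)$. Let $C\subseteq X_{n}$ be a finite set containing all occurring points $x$ and supports of functions $\phi$. If $y\notin C$, then $w\delta_{y}-\delta_{y}$ is supported in $C$ and depends only on the position of $y$ relative to $C$. So $w\vert_{X_{n}}$ is determined by $C$ and finitely many elements of the countable set $X_{n+1}$.
\end{proof}

\section{Ordered relational structures and metric spaces}\label{section:relational}

In this section we prove the following ordered analogue of the extension theorems in~\cite{Hru92,HL00,HO03,Sol05}.

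\begin{thm}\label{theorem:relational}
\leavevmode
\begin{enumerate}
\item[$(1)$] If $\mathscr{K}$ is a relational Fra\"{\i}ss\'e class with free amalgamation, then every $\mathscr{K}^{<}$-pair has a homogenising extension.
\item[$(2)$] Let $n\geq1$, and let $\mathscr{M}_{n}$ be the class of finite linearly ordered metric spaces with distances in $\frac{1}{n}\Z\cap[0,n]$. Then every $\mathscr{M}_{n}$-pair has a homogenising extension.
\end{enumerate}
\end{thm}

Metric spaces are regarded as relational structures with one binary relation for each positive rational distance. Fix a pair $(X,\Gamma)$ of either kind. Proposition~\ref{proposition:orders} extends the partial automorphisms of $X$ while ignoring every relation except the order. The translates of $X$ will then contradict each other, and we remove these contradictions by finitely many abelian extensions.

\begin{definition}
A \emph{development} $(Y,\Lambda)$ consists of a countable linear order $Y$ extending $(X,{<})$ and a countable elementary amenable group $\Lambda\geq\Gamma$ acting on $Y$ by order automorphisms, such that
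\begin{enumerate}
\item[$\bullet$] the inclusion $X\to Y$ is $\Gamma$-equivariant,
\item[$\bullet$] every partial automorphism of the structure $X$ is induced by an element of $\Lambda$,
\item[$\bullet$] $I\defeq\Lambda/\Gamma$ carries a $\Lambda$-invariant linear order.
\end{enumerate}
For $i=g\Gamma\in I$, the \emph{sheet} $X_{i}$ is the set $gX$ with the structure transported from $X$ by $g$. Two points are \emph{adjacent} if they lie in a common sheet. The development is \emph{coherent} if any two sheets induce the same structure on their intersection.
\end{definition}

By Proposition~\ref{proposition:orders}, $(X^{+},\Gamma^{+})$ is a development. Given any development $(Y,\Lambda)$, we construct a new one. Let $T$ be the set of triples $(F,i,j)$, where $i,j\in I$ and $F$ is a finite subset of $X_{i}\cap X_{j}$ on which $X_{i}$ and $X_{j}$ induce the same structure. The orders on $Y$ and $I$ give a $\Lambda$-invariant order on the countable set $T\sqcup I$. Put $V\defeq\Z^{(T)}$. For $y\in Y$, define a homomorphism $\lambda_{y}\colon V\to\Z^{(T\sqcup I)}$ by
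\begin{displaymath}
\lambda_{y}(\delta_{\tau})\defeq\begin{cases}\delta_{j}-\delta_{i}&\text{if }y\in F,\\ \delta_{\tau}&\text{otherwise}\end{cases}\qquad(\tau=(F,i,j)\in T).
\end{displaymath}
The group $\Lambda'\defeq V\rtimes\Lambda$ acts on $Y\times\Z^{(T\sqcup I)}$ by
\begin{displaymath}
(v,g)(y,m)\defeq(gy,\,g_{\ast}m+\lambda_{gy}(v)).
\end{displaymath}
We order this set by comparing first coordinates and breaking ties antilexicographically. The action preserves this order. Let $o\in I$ be the trivial coset, identify $x\in X$ with $(x,\delta_{o})$, and put $Y'\defeq\Lambda'X$.

Then $(Y',\Lambda')$ is a development. Indeed, $\Gamma$ fixes $o$, and the lexicographic order on $\Lambda'/\Gamma=V\times I$ is invariant. If a partial automorphism $p\colon A\to B$ of $X$ is induced by $g\in\Lambda$, then $\tau\defeq(B,go,o)$ lies in $T$, and $(\delta_{\tau},g)(x,\delta_{o})=(p(x),\delta_{o})$ for $x\in A$. We call $(Y',\Lambda')$ the \emph{derived development}. Its sheets are
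\begin{displaymath}
X_{v,i}=\{(y,\delta_{i}+\lambda_{y}(v))\mid y\in X_{i}\}\qquad(v\in V,\,i\in I),
\end{displaymath}
and the projection $\pi\colon Y'\to Y$ maps $X_{v,i}$ isomorphically onto $X_{i}$.

The first part of the next lemma adapts the valuation argument of~\cite{HKN22}. The second uses a parity obstruction of the kind familiar from~\cite{CFI92}.

\begin{lem}\label{lemma:derived}
Let $(Y,\Lambda)$ be a development.
\begin{enumerate}
\item[$(1)$] The derived development is coherent.
\item[$(2)$] Let $\Theta$ be a graph on a finite set $C\subseteq Y$. Suppose that $\Theta\setminus F$ is non-empty and connected whenever $F$ is a subset, possibly empty, of a sheet. Then there is no section $C\to Y'$ of $\pi$ which maps the ends of every edge of $\Theta$ to adjacent points.
\end{enumerate}
\end{lem}

\begin{proof}
For $\tau=(F,k,l)\in T$ put $r_{\tau}\defeq\delta_{l}-\delta_{k}-\delta_{\tau}$. By the definition of $\lambda_{y}$,
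\begin{equation}\label{equation:local}
(y,m)\in X_{v,i}\quad\Longrightarrow\quad m-(\delta_{i}+v)\in\langle r_{(F,k,l)}\mid(F,k,l)\in T,\,y\in F\rangle .
\end{equation}

(1) Consider a relation symbol $R$ and a tuple of matching length in $X_{v,i}\cap X_{v',j}$. Let $\bar{y}$ be its projection and $C$ the set of entries of $\bar{y}$, and fix $c_{0}\in C$. For $k\in I$, put $\epsilon_{k}\defeq1$ if $C\subseteq X_{k}$ and $R(\bar{y})$ holds in $X_{k}$, and $\epsilon_{k}\defeq0$ otherwise. We have to show that $\epsilon_{i}=\epsilon_{j}$.

Define a homomorphism $\beta\colon\Z^{(T\sqcup I)}\to\Z^{C}$ as follows. Put $\beta(\delta_{k})\defeq\epsilon_{k}\delta_{c_{0}}$ for $k\in I$. Let $\tau=(F,k,l)$. If $C\subseteq F$, then $\epsilon_{k}=\epsilon_{l}$ and we put $\beta(\delta_{\tau})\defeq0$. Otherwise, choose $c\in C\setminus F$ and put $\beta(\delta_{\tau})\defeq(\epsilon_{l}-\epsilon_{k})(\delta_{c_{0}}-\delta_{c})$. In both cases, the entries of $\beta(\delta_{\tau})$ sum to zero, and $\beta(r_{\tau})$ vanishes on $C\cap F$. For $y\in C$, let $(y,m_{y})$ be the entry of our tuple above $y$. By~\eqref{equation:local},
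\begin{displaymath}
\sum_{y\in C}\beta(m_{y})(y)=\sum_{y\in C}\beta(\delta_{i}+v)(y)=\epsilon_{i}.
\end{displaymath}
For the same reason, the left-hand side equals $\epsilon_{j}$.

(2) Orient the edges of $\Theta$, and let $\partial$ be the boundary map on integral $1$-chains. Fix $c_{0}\in C$. For each $i\in I$, choose $c_{i}\in C\setminus X_{i}$ and a chain $\phi_{i}$ with $\partial\phi_{i}=\delta_{c_{0}}-\delta_{c_{i}}$. For $\tau=(F,k,l)$, the vertices $c_{k}$ and $c_{l}$ lie in the connected graph $\Theta\setminus F$. So there is a chain $\psi_{\tau}$ in $\Theta\setminus F$ with $\partial\psi_{\tau}=\delta_{c_{k}}-\delta_{c_{l}}$. Define a homomorphism $\beta$ from $\Z^{(T\sqcup I)}$ to the group of chains by
\begin{displaymath}
\beta(\delta_{i})\defeq\phi_{i},\qquad\beta(\delta_{\tau})\defeq\phi_{l}-\phi_{k}-\psi_{\tau}.
\end{displaymath}
Then $\partial\beta(\delta_{\tau})=0$, and $\beta(r_{\tau})=\psi_{\tau}$ vanishes on all edges which meet $F$.

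Suppose that $y\mapsto(y,m_{y})$ is a section as in the statement. If $(y,m_{y})\in X_{v,i}$, then by~\eqref{equation:local} the chains $\beta(m_{y})$ and $\beta(\delta_{i}+v)$ agree on all edges at $y$. This has two consequences. First, $(\partial\beta(m_{y}))(y)=\delta_{c_{0}}(y)$, because $y\ne c_{i}$. Second, if $yz$ is an edge, then $\beta(m_{y})$ and $\beta(m_{z})$ agree on it, because the two lifted points share a sheet. These common values form a chain with boundary $\delta_{c_{0}}$. This is impossible, as the entries of a boundary sum to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:relational}]
By Lemma~\ref{lemma:derived}(1), there is a coherent development $(Y,\Lambda)$.

(1) Let $C'\subseteq Y'$ be a finite non-empty set of pairwise adjacent points. Then $\pi$ is injective on $C'$. Moreover, $\pi(C')$ lies in a sheet of $Y$, since otherwise the complete graph on $\pi(C')$ would contradict Lemma~\ref{lemma:derived}(2).

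Let $R$ be a relation symbol of $\mathscr{K}$. Declare $R$ to hold for a tuple in $Y'$ if its entries are pairwise adjacent and its projection satisfies $R$ in some sheet containing it. By coherence, the choice of that sheet does not matter. The resulting structure on $Y'$ is $\Lambda'$-invariant and contains $X$ as a substructure. A finite irreducible substructure, taken without the order, consists of pairwise adjacent points. Hence $\pi$ embeds it in a sheet, and it belongs to $\mathscr{K}$. By free amalgamation, the age of $Y'$ is contained in $\mathscr{K}^{<}$. So $(Y',\Lambda')$ is a homogenising extension.

(2) We unwind cycles as in~\cite{HKN22}. In a coherent development, adjacent points $y,z$ have a well-defined distance $d(y,z)$. A \emph{bad cycle} of length $k$ is a sequence $y_{0},\dots,y_{k}$ in which cyclically consecutive points are distinct and adjacent, and
\begin{displaymath}
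d(y_{0},y_{k})>\sum\nolimits_{r=1}^{k}d(y_{r-1},y_{r}).
\end{displaymath}
Necessarily $2\leq k<n^{2}$.

Consider a bad cycle of minimal length in $Y$. Its points are distinct, since a closed part could be deleted. It has no chords either. Indeed, suppose that $y_{a}$ and $y_{b}$ are adjacent, with $2\leq b-a<k$. Then either $y_{a},\dots,y_{b}$ is a shorter bad cycle, or deleting the points between $y_{a}$ and $y_{b}$ gives one. By the triangle inequality, the cycle does not lie in a sheet. So every sheet meets it in at most two points, and if in two, then they are consecutive. By Lemma~\ref{lemma:derived}(2), it is not the projection of a bad cycle in $Y'$.

Since bad cycles project to bad cycles, passing to the derived development strictly increases their minimal length. After $n^{2}$ steps we reach a coherent development $(Y^{\ast},\Lambda^{\ast})$ without bad cycles. For $y,z\in Y^{\ast}$, let $d^{\ast}(y,z)$ be the minimum of $n$ and of all sums $\sum_{r}d(y_{r-1},y_{r})$ along paths of adjacent points from $y$ to $z$. This is a $\Lambda^{\ast}$-invariant metric with values in $\frac{1}{n}\Z\cap[0,n]$. As there are no bad cycles, it extends the metric of $X$.
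\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}, cases $(2)$ and $(3)$]
In case~(2), start with the trivial group acting on $M$, iterate Theorem~\ref{theorem:relational}(1), and apply Lemma~\ref{lemma:tower}.

In case~(3), enumerate the finite ordered rational metric spaces up to isomorphism, and start with a single point. Given an $\mathscr{M}_{n}$-pair $(X,\Gamma)$ and the next space $A$, choose a multiple $n'$ of $n$ with $A\in\mathscr{M}_{n'}$. Place $A$ above $X$ in the order, put all distances between $A$ and $X$ equal to $n'$, and let $\Gamma$ act trivially on $A$. This gives an $\mathscr{M}_{n'}$-pair, which has a homogenising extension by Theorem~\ref{theorem:relational}(2). The resulting sequence satisfies the hypotheses of Lemma~\ref{lemma:tower}.
\end{proof}

\section{Boolean algebras, vector spaces and partial orders}\label{section:boolean}

For the remaining cases of Theorem~\ref{theorem:main}, we obtain the invariant orders from a fixed point argument. Say that an abstract group has \emph{property} (FP) if each of its actions by homeomorphisms on a non-empty compact metrisable space has a fixed point. This property passes to quotients and extensions and, by compactness, to directed unions.

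\begin{thm}[Rosendal and Solecki~\cite{RS07}]\label{theorem:rs}
The abstract group $\Aut(\Q,{<})$ has property \emph{(FP)}.
\end{thm}

A linear order on a countable Boolean algebra is \emph{natural} if it is natural on every finite subalgebra. A \emph{pivoted algebra} is a countable Boolean algebra $B$ of subsets of a non-empty countable linear order such that every non-empty $a\in B$ has a largest element. It carries the natural order in which $a<b$ if and only if $a\ne b$ and $\max(a\mathbin{\triangle}b)\in b$. In particular, the atoms of a finite subalgebra are ordered like their maxima.

\begin{lem}\label{lemma:pivoted}
Every non-trivial, countable, naturally ordered Boolean algebra $B$ is isomorphic to a pivoted algebra on a linear order $X$, in such a way that the action of $\Aut(B)$ is induced by an action on $X$ by order automorphisms.
\end{lem}

\begin{proof}
For a finite subalgebra $A$ and $0\ne a\in A$, let $a^{A}$ be the largest atom of $A$ contained in $a$. If $A\subseteq A'$, then the atoms $c$ of $A$ are ordered like the atoms $c^{A'}$, and so $a^{A'}=(a^{A})^{A'}$. Hence the conditions $a^{A}\leq b^{A}$ and $a^{A}\subseteq b$ do not depend on the choice of a finite subalgebra $A$ containing $a$ and $b$. The first defines a total preorder on $B\setminus\{0\}$. Let $X$ be the associated linear order. Then $b\mapsto\{[a]\in X\mid a^{A}\subseteq b\}$ is an equivariant embedding of Boolean algebras, and the image of $b\ne0$ has the maximum $[b]$. It preserves the order of the atoms of each finite subalgebra, and hence preserves the order.
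\end{proof}

An \emph{admissible triple} $(B,\Gamma,G)$ consists of a pivoted algebra $B$ on an order $X$, a group $G$ with property (FP) acting on $X$ by order automorphisms and preserving $B$, and a countable elementary amenable subgroup $\Gamma\leq G$.

\begin{thm}\label{theorem:boolean}
For every admissible triple $(B,\Gamma,G)$ there are an admissible triple $(B',\Gamma',G')$, with $G\leq G'$ and $\Gamma\leq\Gamma'$, and a $G$-equivariant embedding $B\to B'$ of ordered Boolean algebras such that every partial automorphism of $B$ is induced by an element of $\Gamma'$.
\end{thm}

We will move each member of $B$ to a standard set which depends only on its maximum, and then move the maxima by Proposition~\ref{proposition:orders}. The first of these moves is modelled on the way Shelah~\cite{She88} makes a colouring insensitive to the difference between two letters.

\begin{proof}
Let $\top$ be the largest point of the order underlying $B$, and let $X$ be the set of remaining points. If $X$ is empty, there is nothing to prove. Otherwise put
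\begin{displaymath}
Y\defeq X^{+},\qquad\Gamma_{1}\defeq\Gamma^{+}\ \leq\ G_{1}\defeq G^{+}_{\Aut(\Q,{<})}.
\end{displaymath}
By Theorem~\ref{theorem:rs} and Lemma~\ref{lemma:triangular}, the group $G_{1}$ has property (FP). Let $\mathscr{S}$ be the ring of subsets of $Y$ generated by the singletons and by the $G_{1}$-translates of all $a\in B$ with $\top\notin a$. It is $G_{1}$-invariant, and it is countable by Proposition~\ref{proposition: orders}(3).

\textit{Step 1: the algebra.} Let $\Omega\defeq\Q^{(Y)}$. Call a rational number \emph{neutral} if it lies in $(-1,0]$. Let $J$ be an open interval of $Y$ with endpoints in $Y\cup\{\pm\infty\}$, and let $f\in\Omega$. If $f(y)$ is neutral for all $y\in J$, put $\ell_{J}(f)\defeq\circ$. Otherwise, let $y$ be the largest point of $J$ at which $f$ is not neutral, and put
\begin{displaymath}
\ell_{J}(f)\defeq\begin{cases}y&\text{if }f(y)\leq-1,\\ \top&\text{if }f(y)>0.\end{cases}
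\end{displaymath}
Here $\circ$ and $\top$ are regarded as symbols outside $Y$. Let $B'$ be the countable algebra of subsets of $\Omega$ generated by all sets
\begin{displaymath}
\{f\mid f(y)\leq q\},\qquad\ell_{J}^{-1}(\circ),\qquad\ell_{J}^{-1}(S)\qquad(y\in Y,\,q\in\Q,\,S\in\mathscr{S}).
\end{displaymath}
The group $G_{1}$ acts on $\Omega$ by permuting coordinates, and it preserves $B'$.

For $S\in\mathscr{S}$ write $[S]\defeq\ell_{Y}^{-1}(S)$. The map $S\mapsto[S]$ is an injective ring homomorphism, as $\ell_{Y}(-\delta_{y})=y$, and no $[S]$ contains the zero function. So there is a unique embedding $\iota\colon B\to B'$ of Boolean algebras with $\iota(a)=[a]$ whenever $\top\notin a$. It is $G$-equivariant.

\textit{Step 2: the groups.} Let $H$ be $\langle s\rangle$ or $\Aut(\Q,{<})$, and let $p\in Y$. Consider a map $\eta\colon\Omega\to H$ which has finite range, has all its level sets in $B'$, and depends only on the coordinates below $p$. It defines a permutation of $\Omega$, which replaces $f(p)$ by $\eta(f)(f(p))$. These permutations form a group $M_{p}(H)$, which is a directed union of finite powers of $H$.

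By splitting the intervals $J$ at $p$, one sees that every member of $B'$ is a finite union of sets $U\cap\{f\mid q<f(p)\leq q'\}$, where $q,q'\in\Q\cup\{\pm\infty\}$ and $U\in B'$ does not depend on the coordinate $p$. So $M_{p}(H)$ preserves $B'$. It follows that $M_{p}(H)$ normalises $M_{p'}(H)$ for $p<p'$. Moreover, $G_{1}$ normalises $M(H)\defeq\langle M_{p}(H)\mid p\in Y\rangle$. Put
\begin{displaymath}
\Gamma'\defeq M(\langle s\rangle)\rtimes\Gamma_{1}\ \leq\ G'\defeq M(\Aut(\Q,{<}))\rtimes G_{1}.
\end{displaymath}
By Lemma~\ref{lemma:triangular}, applied to the reverse order of $Y$, the countable group $\Gamma'$ is elementary amenable and $G'$ has property (FP).

\textit{Step 3: partial automorphisms.} Let $a\in B$ be non-empty with $p\defeq\max a\ne\top$. Let $w_{a}\in M_{p}(\langle s\rangle)$ be the element which subtracts $1$ from $f(p)$ if $\ell_{(-\infty,p)}(f)\in a\setminus\{p\}$ and fixes $f$ otherwise. We claim that
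\begin{equation}\label{equation:shelah}
w_{a}[a]=[\{p\}],\qquad w_{a}[S]=[S]\quad\text{for all }S\in\mathscr{S}\text{ disjoint from }a.
\end{equation}
We check this on each of three $w_{a}$-invariant parts of $\Omega$.
\begin{enumerate}
\item[$\bullet$] If $f$ has a non-neutral coordinate above $p$, then $\ell_{Y}(w_{a}f)=\ell_{Y}(f)\notin a$.
\item[$\bullet$] If $f$ is neutral above $p$ and $\ell_{(-\infty,p)}(f)\notin a\setminus\{p\}$, then $w_{a}f=f$. In this case $\ell_{Y}(f)\in a$ if and only if $\ell_{Y}(f)=p$.
\item[$\bullet$] If $f$ is neutral above $p$ and $\ell_{(-\infty,p)}(f)\in a\setminus\{p\}$, then both $\ell_{Y}(f)$ and $\ell_{Y}(w_{a}f)$ lie in $a\cup\{\top\}$, and
\begin{displaymath}
\ell_{Y}(f)\in a\iff f(p)\leq0\iff(w_{a}f)(p)\leq-1\iff\ell_{Y}(w_{a}f)=p.
\end{displaymath}
\end{enumerate}
This proves~\eqref{equation:shelah}.

Now consider a partial automorphism of $B$. It maps the atoms $a_{1}<\dots<a_{k+1}$ of its domain to the atoms $b_{1}<\dots<b_{k+1}$ of its range, and $\top$ lies in $a_{k+1}$ and in $b_{k+1}$. By Proposition~\ref{proposition:orders}(1), there is $g\in\Gamma_{1}$ with $g(\max a_{r})=\max b_{r}$ for $r\leq k$. By~\eqref{equation:shelah}, the element
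\begin{displaymath}
(w_{b_{1}}\cdots w_{b_{k}})^{-1}\,g\,w_{a_{1}}\cdots w_{a_{k}}\ \in\ \Gamma'
\end{displaymath}
maps $\iota(a_{r})$ to $\iota(b_{r})$ for $r\leq k$, and hence also for $r=k+1$.

\textit{Step 4: the order.} For $p\in Y$ put
\begin{displaymath}
\mathscr{J}_{p}\defeq\{U\in B'\mid\forall y>p\colon\ \{f(y)\mid f\in U\}\text{ is bounded}\}.
\end{displaymath}
These ideals form a chain. Each is preserved by $M(\Aut(\Q,{<}))$, and $G_{1}$ permutes them. Let $\mathscr{N}\subseteq2^{B'\times B'}$ be the set of natural orders on $B'$ for which every $\mathscr{J}_{p}$ is an initial segment. It is compact, metrisable and $G'$-invariant. It is also non-empty, by compactness: on a finite subalgebra, it suffices to order the atoms so that those lying in any given $\mathscr{J}_{p}$ come first. By property (FP), some order in $\mathscr{N}$ is $G'$-invariant. We equip $B'$ with this order and represent it as a pivoted algebra by Lemma~\ref{lemma:pivoted}.

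To see that $\iota$ preserves the order, it suffices to consider disjoint non-empty $a,b\in B$ with $p\defeq\max a<\max b$. Every $f\in\iota(a)$ is neutral above $p$, so $\iota(a)\in\mathscr{J}_{p}$. If $y\defeq\max b\ne\top$, then $\iota(b)$ contains $-n\delta_{y}$ for all $n\geq1$. If $\top\in b$, then $\iota(b)$ contains $n\delta_{y}$ for all $n\geq1$ and all $y\in Y$, and $Y$ has no largest element. In both cases $\iota(b)\notin\mathscr{J}_{p}$, whence $\iota(a)<\iota(b)$.
\end{proof}

Vector spaces and partial orders can be coded in ordered Boolean algebras. Related codings have been used to derive Ramsey theorems from the Graham--Rothschild theorem~\cite{BLLM22,Mas18}.

\begin{proof}[Proof of Theorem~\ref{theorem:main}, cases $(4)$--$(6)$]
(4) Start with the trivial groups acting on the algebra of finite and cofinite sets of negative integers. This pivoted algebra contains every finite naturally ordered Boolean algebra. Now iterate Theorem~\ref{theorem:boolean} and apply Lemma~\ref{lemma:tower}.

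(5) Let $X$ be a countable linear order, and let $V\leq\F^{X}$ be a countable subspace in which the support of every non-zero vector has a maximum. Give $V$ the antilexicographic order. Every finite subspace $U$ has a reduced echelon basis $u_{1},\dots,u_{k}$. This means that the points $p_{r}\defeq\max\spt u_{r}$ increase, $u_{r}(p_{r})=1$, and $u_{r}(p_{r'})=0$ for $r'\ne r$. The order on $U$ is the natural order for this basis, so partial automorphisms of $V$ preserve reduced echelon bases. Suppose that a group $G$ with property (FP) acts on the order $X$ and preserves $V$, and that $\Gamma\leq G$ is countable and elementary amenable. We construct a homogenising extension of $(V,\Gamma)$ of the same form. Lemma~\ref{lemma:tower} then applies, starting from $\F^{(\N)}$ and the trivial groups.

Choose an auxiliary order on $\F$ in which $0$ is largest and $1$ is second largest. Compare two elements of $\F^{(X)}$ by this order at the \emph{smallest} point where they differ. For $U$ as above and $\alpha\in\F^{k}$, put
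\begin{displaymath}
c_{\alpha}\defeq\{m\in\F^{(X)}\mid\forall r\colon\ \langle u_{r},m\rangle=\alpha_{r}\},\qquad\text{where }\langle v,m\rangle\defeq\sum\nolimits_{x}v(x)m(x).
\end{displaymath}
The maximum of $c_{\alpha}$ is $m_{\alpha}\defeq\sum_{r}\alpha_{r}\delta_{p_{r}}$. Indeed, let $m$ be another element of $c_{\alpha}$, and let $x$ be the smallest point where it differs from $m_{\alpha}$. If $x=p_{r}$, then $\langle u_{r},m-m_{\alpha}\rangle\ne0$, which is absurd. So $m_{\alpha}(x)=0$, and $m<m_{\alpha}$.

The sets $c_{\alpha}$ are the atoms of a finite algebra $B_{U}$, and their order depends only on their indices $\alpha$. So $B\defeq\bigcup_{U}B_{U}$ is a pivoted algebra, $(B,\Gamma,G)$ is admissible, and partial automorphisms of $V$ induce partial automorphisms of $B$. The map $v\mapsto\langle v,\cdot\rangle$ embeds $V$ equivariantly in the antilexicographically ordered space of $B$-measurable $\F$-valued functions. It preserves the order, because the largest $m$ with $\langle v-v',m\rangle\ne0$ is $\delta_{p}$ with $p=\max\spt(v-v')$. Let $(B',\Gamma',G')$ be given by Theorem~\ref{theorem:boolean}. The space of $B'$-measurable $\F$-valued functions, with the groups $\Gamma'\leq G'$, is the desired extension.

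(6) Let $(X,{\sqsubseteq},{<})$ be a countable partial order with a linear extension, acted on by groups $\Gamma\leq G$ as above. Order the finite subsets of $X$ by declaring $m<m'$ if $m\ne m'$ and $\min(m\mathbin{\triangle}m')\in m$. For $x\in X$, let $a_{x}$ be the set of finite subsets of $X$ containing some $z\sqsubseteq x$. Then $x\sqsubseteq y$ if and only if $a_{x}\subseteq a_{y}$.

For a finite set $A\subseteq X$, the atoms of the algebra generated by $\{a_{x}\mid x\in A\}$ are the sets
\begin{displaymath}
c_{U}\defeq\{m\mid\forall x\in A\colon\ m\in a_{x}\Leftrightarrow x\in U\},
\end{displaymath}
where $U$ is $\sqsubseteq$-upward closed in $A$. The maximum of $c_{U}$ is the set $\Min U$ of $\sqsubseteq$-minimal elements of $U$. Otherwise, there would be $m\in c_{U}$ such that $z\defeq\min(m\mathbin{\triangle}\Min U)$ lies in $\Min U\setminus m$. As $m\in a_{z}$, some $z'\in m$ satisfies $z'\sqsubseteq z$. Then $z'<z$, so $z'\in\Min U$, contrary to the $\sqsubseteq$-minimality of $z$.

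Hence the sets $a_{x}$ generate a pivoted algebra $B$, and partial automorphisms of $X$ induce partial automorphisms of $B$. Since $\max a_{x}=\{x\}$, we have $a_{x}<a_{y}$ whenever $x<y$. Theorem~\ref{theorem:boolean} now gives the homogenising extension $(B',{\subseteq},{<})$ with the groups $\Gamma'\leq G'$. Starting from $M$ and the trivial groups, we conclude by Lemma~\ref{lemma:tower}.
\end{proof}

\begin{remark}
No Ramsey theorem is used in Sections~\ref{section:orders} and~\ref{section:relational}. In this section only the classical one is used, through Theorem~\ref{theorem:rs}. In cases~(4)--(6), the union of the groups $G$ has property (FP) and dense image in the Polish group $\Aut(M)$. So the proof also recovers the known fact that $\Aut(M)$ is extremely amenable in these cases.
\end{remark}

\section{Unitary groups and F\o lner amenability}\label{section:unitary}

We finally consider the other two groups named in~\cite[Section~6]{ST18}. These are $U(\ell^{2}\N)$ with the strong operator topology, and the Fredholm unitary group $U_{C}(\ell^{2}\N)$ of unitaries $u$ with $u-1$ compact, with the norm topology.

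\begin{thm}\label{theorem:unitary}
The group $U(\ell^{2}\N)$ has a countable dense locally finite subgroup. The group $U_{C}(\ell^{2}\N)$ has no dense elementary amenable subgroup.
\end{thm}

As noted in~\cite{ST18}, it follows from~\cite{LS04} that any finite tuple in $U(\ell^{2}\N)$ can be approximated by generators of a finite group. To arrange such groups in a chain, we use a familiar discretisation argument.

\begin{lem}\label{lemma:discretise}
Let $\mathscr{H}$ be a Hilbert space of finite dimension $d\geq1$, let $K\leq U(\mathscr{H})$ be finite, and let $\epsilon>0$. There are a finite free $K$-set $Z$ with $\vert Z\vert>d$ and a $K$-equivariant isometry $j\colon\mathscr{H}\to\ell^{2}Z$ such that, for every $u\in U(\mathscr{H})$, some $\sigma\in\Sym(Z)$ satisfies $\Vert ju-\sigma j\Vert<\epsilon$.
\end{lem}

\begin{proof}
Let $\eta>0$. Choose a finite set $F\subseteq U(\mathscr{H})$ with $\vert F\vert>d$ whose uniform measure is within $\eta$ of Haar measure, in the transport distance for the operator norm. Put $Z\defeq K\times F$ and $q(k,f)\defeq kf$. The image $\nu$ of the uniform measure on $Z$ under $q$ is again within $\eta$ of Haar measure. Fix a unit vector $\xi_{0}$, and define a $K$-equivariant map $j_{0}\colon\mathscr{H}\to\ell^{2}Z$ by
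\begin{displaymath}
(j_{0}\xi)(z)\defeq(d/\vert Z\vert)^{1/2}\langle\xi,q(z)\xi_{0}\rangle .
\end{displaymath}
By Schur orthogonality, $\Vert j_{0}^{\ast}j_{0}-1\Vert\leq2d\eta$. For $u\in U(\mathscr{H})$, the measures $\nu$ and $u\nu$ are within $2\eta$ of each other. By Birkhoff's theorem on doubly stochastic matrices, there is $\sigma\in\Sym(Z)$ with $\sum_{z}\Vert q(\sigma z)-uq(z)\Vert\leq2\eta\vert Z\vert$. Then $\Vert j_{0}u-\sigma j_{0}\Vert^{2}\leq4d\eta$. For small $\eta$, the isometry $j\defeq j_{0}(j_{0}^{\ast}j_{0})^{-1/2}$ is as required.
\end{proof}

The negative statement rests on an extension of the classical commutator argument for Jordan's theorem. Call a unitary operator $u$ \emph{small} if $\Vert u-1\Vert<\frac{1}{4}$.

\begin{prop}\label{proposition:jordan}
In an elementary amenable group of unitary operators, any two small elements commute.
\end{prop}

\begin{proof}
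We first note that a small unitary $u$ which normalises an abelian group $A$ of unitaries centralises it. Indeed, conjugation by $u$ is an automorphism of the commutative algebra $C^{\ast}(A)$ at distance less than $\frac{1}{2}$ from the identity, so it cannot move any point of the spectrum.

Call a group of unitaries \emph{good} if its small elements commute. Let $N$ be a good normal subgroup of a group $\Gamma$ of unitaries, with $\Gamma/N$ finite or abelian. We show that $\Gamma$ is good. We may assume that $\Gamma$ is generated by two small elements $a,b$. The small elements of $N$ generate an abelian normal subgroup of $\Gamma$, so they are central. Put
\begin{displaymath}
C_{1}\defeq\{a,b\},\qquad C_{k+1}\defeq\{[u,c]\mid u\in C_{1},\,c\in C_{k}\}.
\end{displaymath}
Since $\Vert[u,c]-1\Vert\leq2\Vert u-1\Vert\Vert c-1\Vert$, we have $\Vert c-1\Vert<2^{-k-1}$ for $c\in C_{k}$. If $\Gamma/N$ is abelian, then $C_{2}$ is central. If $\vert\Gamma/N\vert=m$ and $c\in C_{k}$ with $k$ large, then $c^{m}$ is a small element of $N$, and $c$ is its principal $m$-th root. So in both cases some $C_{k}$ is central.

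If $C_{k+1}$ is central, then for $u\in C_{1}$ and $c\in C_{k}$ the element $u$ normalises the abelian group $\langle c,[u,c]\rangle$. So $u$ commutes with $c$, and $C_{k}$ is central. By descending induction, $a$ and $b$ commute.

Finally, consider the class of groups $Q$ such that every group of unitaries having a good normal subgroup with quotient $Q$ is good. It contains all finite and abelian groups, and it is closed under extensions and directed unions. Hence it contains all elementary amenable groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:unitary}]
Apply Lemma~\ref{lemma:discretise} repeatedly with $\epsilon\to0$, each time replacing $(\mathscr{H},K)$ by $(\ell^{2}Z,\Sym(Z))$. We obtain finite-dimensional spaces $\mathscr{H}_{0}\subsetneq\mathscr{H}_{1}\subsetneq\cdots$ and compatible actions of finite groups $K_{0}\leq K_{1}\leq\cdots$. The locally finite group $\bigcup_{n}K_{n}$ acts on the completion of $\bigcup_{n}\mathscr{H}_{n}$. On a given finite subset of $\bigcup_{n}\mathscr{H}_{n}$, any unitary can be approximated by an element of $U(\mathscr{H}_{n})$ with $n$ large, and hence by an element of $K_{n+1}$. This proves the first statement.

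The non-commuting pairs of small elements form a non-empty open subset of $U_{C}(\ell^{2}\N)^{2}$. So the second statement follows from Proposition~\ref{proposition:jordan}.
\end{proof}

The questions in~\cite{ST18} arose in a search for amenable Polish groups which are not \emph{F\o lner amenable} in the sense of Rosendal~\cite{Ros17}. A Polish group with a countable dense amenable subgroup is F\o lner amenable by definition. So the groups in Theorem~\ref{theorem:main}, as well as $\Homeo_{+}[0,1]$ and $U(\ell^{2}\N)$, are F\o lner amenable, and so are their products with $\Z$.

We leave two questions open. The first is whether Proposition~\ref{proposition:jordan} holds for all amenable groups, which would settle the case of $U_{C}(\ell^{2}\N)$. The second is suggested by Theorem~\ref{theorem:main}: does every extremely amenable closed subgroup of $\Sym(\N)$ have a dense amenable subgroup? Amenability alone is not enough, as the pro-nilpotent example in~\cite[Section~6]{ST18} shows.

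\end{document}
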